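# Amoeba volume and algebraicity: a counterexample, and a short proof in general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madani and Nisse state that a generic $k$-dimensional analytic variety in $(\mathbb C^*)^n$, with $n\ge 2k$, is algebraic if and only if its amoeba has finite volume. We show that this is false with their meaning of "generic", for all $1\le k\le n/2$. We then give a short proof that it is true, in the same dimensions and with arbitrary singularities, when "generic" means "in general linear position".

## 1. Introduction

Let $T=(\mathbb C^*)^n$ and $\operatorname{Log}z=(\log|z_1|,\dots,\log|z_n|)$. Throughout, $1\le k\le n/2$ and $m=2k$. As in [MN2], an *analytic variety* in $T$ is a set $V=W\cap T$, where $W\subset\mathbb C^n$ is a closed analytic set. We take $W$ of pure dimension $k$. The *amoeba* of $V$ is $\mathcal A(V)=\operatorname{Log}V$, and its *volume* is its $m$-dimensional Hausdorff measure, counted without multiplicity.

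### Previous results

Passare and Rullgård [PR] proved that amoebas of algebraic plane curves have finite area. Madani and Nisse [MN1] extended finiteness to $n\ge2k$, and Mikhalkin [Mi] gave explicit bounds for $n=2k$. The main theorem of [MN2] adds a converse:

> **(MN)** A generic $k$-dimensional analytic variety $V\subset T$ is algebraic if and only if $\operatorname{vol}\mathcal A(V)<\infty$.

This statement is repeated in [MNN] and, in November 2026, in [N]. I know of no argument for the converse other than the one in [MN2].

The word "generic" is not formally defined in [MN2]. The proof of Lemma 4.3 there explains it as (G1) below, and [MNN, Definition 3.1] defines it as (G2).

- **(G1)** $V$ is not contained in a torus of smaller dimension.
- **(G2)** $V$ has finitely many irreducible components, and $\operatorname{Log}$ has maximal rank on a dense open subset of each.

### What is new

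With either meaning, (MN) cannot be proved, because it is false.

**Theorem A.** *For all $1\le k\le n/2$ there is a smooth, connected, non-algebraic analytic variety $V\subset T$ of dimension $k$ that satisfies (G1) and (G2) and whose amoeba has finite volume, even when counted with multiplicity.*

For $k=1$ and $n=2$, one such variety is the curve
$$z_2=\prod_{j\ge1}\Bigl(1-\frac1{z_1-4^j}\Bigr).$$

This curve is in special position with respect to the coordinates. The second theorem shows that special position is the only obstruction. For $g\in GL_n(\mathbb C)$, put $V_g=gW\cap T$. A *real polynomial in $g$* means a real polynomial in the real and imaginary parts of the entries of $g$.

**Theorem B.** *Let $W\subset\mathbb C^n$ be any closed analytic set of pure dimension $k$, with $1\le k\le n/2$. There is a nonzero real polynomial $\Delta$ of degree at most $2n$ such that, whenever $\Delta(g)\neq0$,*
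$$V_g\text{ is algebraic}\iff\operatorname{vol}\mathcal A(V_g)<\infty\iff W\text{ is algebraic}.$$

Thus Theorem B is (MN) with a corrected meaning of "generic". The set $W$ may be singular and may have infinitely many components.

### Method

The argument of [MN2] treats curves first. It uses logarithmic limit sets, phase limit sets, an analysis of ends, higher convexity of amoeba complements, and factorizations of the defining functions. We use none of these and treat all dimensions at once.

A finite-volume amoeba has a tail of small volume. On a set of small volume there is a convex function with Hessian determinant at least $1$ and with small gradient. A single integration by parts compares such functions with $\log|z|$ and bounds the degree of $W$.

The link between amoeba area and Hessian determinants comes from [PR]. Our convex function is obtained as in the optimal transport proof of the isoperimetric inequality. The integration by parts is a smooth form of the Bedford–Taylor comparison principle [BT].

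### Tools

Besides basic facts on analytic sets and the area formula, we use three classical results.

1. **Semialgebraic finiteness** [BCR, §9.3]. The fibres of a continuous semialgebraic map have a bounded number of connected components.
2. **Lelong's theorem** [L]. The regular part $W_{\rm reg}$ has finite volume in every ball, and $\int_{W_{\rm reg}}d\alpha=0$ for every smooth compactly supported $(2k-1)$-form $\alpha$ on $\mathbb C^n$.
3. **The Brenier–McCann theorem** ([Br], [Mc, Theorem 4.4]). Let $U,U'\subset\mathbb R^m$ be bounded open sets of equal positive measure. There is a convex function $f:\mathbb R^m\to(-\infty,\infty]$, finite on $U$, such that $\nabla f\in U'$ and $\det D^2f=1$ almost everywhere on $U$. Here $D^2f$ is the density of the absolutely continuous part of the distributional Hessian.

Integrals over analytic sets are taken over their regular parts. Write $x_j=\log|z_j|$ and $dx_I=\bigwedge_{j\in I}dx_j$. The singular set of $V$ has zero $m$-dimensional measure, so the area formula gives
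$$\operatorname{vol}\mathcal A(V)\le M(V):=\sum_{|I|=m}\int_V|dx_I|.\tag{1}$$
The quantity $M(V)$ also bounds the volume counted with multiplicity.

## 2. Proof of Theorem A

**The curve.** First let $k=1$ and $n\ge2$. Partition the positive integers into infinite sets $J_2,\dots,J_n$, and put
$$f_1(t)=t,\qquad f_r(t)=\prod_{j\in J_r}\Bigl(1-\frac1{t-4^j}\Bigr)\quad(2\le r\le n).$$
The products converge because $\sum4^{-j}<\infty$. For $r\ge2$, the function $f_r$ is meromorphic on $\mathbb C$, with simple poles at $4^j$ and simple zeros at $4^j+1$ for $j\in J_r$. It has no other zeros or poles.

Write $f_r=P_r/Q_r$, where $P_r,Q_r$ are entire and have no common zero. Let
$$W=\{z\in\mathbb C^n: Q_r(z_1)z_r=P_r(z_1)\text{ for }2\le r\le n\}.$$
Then $V=W\cap T$ is the graph of $(f_2,\dots,f_n)$ over
$$D=\mathbb C\setminus\bigl(\{0\}\cup\{4^j,\,4^j+1:j\ge1\}\bigr).$$
So $V$ is smooth and connected. It is not algebraic, because its projection $D$ is neither finite nor cofinite in $\mathbb C$.

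**Genericity.** The orders at $0$ and at the points $4^j$ show that no nontrivial Laurent monomial in $f_1,\dots,f_n$ is constant. Hence $V$ lies in no translate of a proper subtorus, which gives (G1).

Let $dA$ be area measure in the $t$-plane. Then
$$|dx_1\wedge dx_2|=|t|^{-2}\,\bigl|\operatorname{Im}(tf_2'/f_2)\bigr|\,dA.$$
The holomorphic function $tf_2'/f_2$ is nonconstant, so it is real only on a nowhere dense subset of $D$. This gives (G2).

**Finite area.** Put $J_1=\{0\}$, $q_0=1/t$ and
$$q_j=\frac1{t-4^j-1}-\frac1{t-4^j}=\frac1{(t-4^j)(t-4^j-1)}\qquad(j\ge1).$$
Then $f_r'/f_r=\sum_{j\in J_r}q_j$ and $|dx_r\wedge dx_s|\le|f_r'/f_r|\,|f_s'/f_s|\,dA$. Since the $J_r$ are disjoint,
$$M(V)\le\sum_{0\le l<j}\int_{\mathbb C}|q_lq_j|\,dA.\tag{2}$$

We claim that, with an absolute constant $C$,
$$\int_{\mathbb C}\frac{dA(s)}{|s|\,|s-1|\,|s-b|}\le C\,\frac{\log|b|}{|b|}\qquad\text{for }|b|\ge4.\tag{3}$$
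The function $1/|s(s-1)|$ is locally integrable, and it is at most $2/|s|^2$ for $|s|\ge2$. On the disc $|s|\le|b|/2$ we have $|s-b|\ge|b|/2$, so this disc contributes $O(|b|^{-1}\log|b|)$. By the substitution $s=b\sigma$, its complement contributes at most
$$\frac2{|b|}\int_{|\sigma|\ge1/2}\frac{dA(\sigma)}{|\sigma|^2|\sigma-1|}=O(|b|^{-1}).$$
This proves (3).

For $l<j$, the function $|q_l|$ is bounded by a sum of at most two terms $1/|t-c|$, each with $\max(4,4^j/2)\le|c-4^j|\le4^j$. Applying (3) with $s=t-4^j$ gives $\int|q_lq_j|\,dA\le C'j4^{-j}$. By (1) and (2),
$$\operatorname{vol}\mathcal A(V)\le M(V)\le C'\sum_{j\ge1}j^24^{-j}<\infty.$$

**Higher dimensions.** Write $n=n_1+\dots+n_k$ with all $n_a\ge2$. Let $V=V^{(1)}\times\dots\times V^{(k)}$, where $V^{(a)}\subset(\mathbb C^*)^{n_a}$ is the curve above. This variety is smooth, connected and cut out by entire functions, and it inherits (G1) and (G2). It is not algebraic, since its first coordinate has image $D$.

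A form $dx_I$ vanishes on $V$ unless $I$ takes exactly two indices from each factor. Hence $M(V)=\prod_aM(V^{(a)})<\infty$. ∎

**Where the earlier argument fails.** Take $n=2$. On each interval $(4^j,4^j+1)$, the function $|f_2|$ takes every positive value. So the limit directions of the amoeba include the whole half-circle $x_1\ge0$. This contradicts [MN2, Lemma 4.1(ii)], according to which finite area forces finitely many limit directions. The proof there relies on infinitely many sheets of the argument map covering one fixed open set, each contributing the same area. In our example the contributions are summable.

## 3. Algebraic varieties have amoebas of finite volume

This direction is known and needs no genericity. The idea of passing to arguments is that of [MN2, §3] and [Mi].

**Proposition 1.** *If $V\subset T$ is algebraic of pure dimension $k$, then $\operatorname{vol}\mathcal A(V)<\infty$.*

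*Proof.* Locally write $\log z_j=x_j+i\theta_j$. The Cauchy–Riemann equations give $d\theta_j(\xi)=dx_j(-i\xi)$. Multiplication by $-i$ has real determinant $1$ on each tangent space of $V_{\rm reg}$, so $dx_I=d\theta_I$ there whenever $|I|=m$.

The map $(z_j/|z_j|)_{j\in I}:V\to(S^1)^m$ is semialgebraic, so its fibres have at most $N$ components for some $N$. A regular point at which $d\theta_I\ne0$ is isolated in its fibre. The area formula therefore gives $\int_V|d\theta_I|\le(2\pi)^mN$. Now apply (1). ∎

## 4. The converse in general position

Call a set $E\subset GL_n(\mathbb C)$ *determining* if no nonzero real polynomial of degree at most $2n$ vanishes on all of $E$.

**Proposition 2.** *If $\operatorname{vol}\mathcal A(V_g)<\infty$ for all $g$ in a determining set $E$, then $W$ is algebraic.*

We write $d^c=i(\bar\partial-\partial)$, so that $dd^c=2i\partial\bar\partial$, and abbreviate "plurisubharmonic" to "psh". The Lebesgue measure of $K\subset\mathbb R^m$ is denoted $|K|$.

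Fix a smooth convex function $\tau$ with $\tau(s)=0$ for $s\le-1$ and $\tau(s)=s$ for $s\ge1$. Thus $0\le\tau'\le1$. Put
$$u(z)=\tau(\log|z|),\qquad \mu=(dd^cu)^k|_{W_{\rm reg}}.$$
The function $u$ is smooth and psh on $\mathbb C^n$, and $\mu$ is a positive measure that is finite on bounded sets. We will show that its total mass is finite.

### 4.1. Four lemmas

**Lemma 1.** *Let $\varepsilon>0$, and let $K\subset\mathbb R^m$ be compact with $|K|<\varepsilon^m$. There is a smooth convex function $\phi$ on $\mathbb R^m$ with $\phi(0)=0$, with $0\le\partial_j\phi\le\varepsilon$ everywhere for all $j$, and with $\det D^2\phi\ge1$ on $K$.*

*Proof.* Choose a bounded open set $U\supset K$ with $|U|=s^m$ and $0<s\le\varepsilon$. Let $f$ be given by the Brenier–McCann theorem for $U'=(0,s)^m$. Replace $f$ by the supremum of its tangent affine functions at the points of $U$ where $\nabla f\in U'$. This does not change $f$ on $U$. It makes $f$ finite on $\mathbb R^m$, with $0\le\partial_jf\le s$ almost everywhere.

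Let $\eta$ be a nonnegative mollifier supported in a ball of radius less than $\operatorname{dist}(K,\mathbb R^m\setminus U)$, and put $\phi=f*\eta-(f*\eta)(0)$. The singular part of the Hessian of $f$ is positive semidefinite, so $D^2\phi\ge(D^2f)*\eta$. The function $\det^{1/m}$ is increasing and concave on positive semidefinite matrices. Jensen's inequality now gives $\det D^2\phi\ge1$ on $K$. ∎

**Lemma 2.** *Let $\zeta=x+iy$ be a holomorphic map from a $k$-dimensional complex manifold to $\mathbb C^m$, and let $\phi$ be smooth and convex on $\mathbb R^m$. Then*
$$\bigl(dd^c(\phi\circ x)\bigr)^k\ge\sqrt{\det D^2\phi(x)}\;|dx_1\wedge\dots\wedge dx_m|.$$

*Proof.* Work at one point in holomorphic coordinates, and put $H=D^2\phi(x)$. Then $dd^c(\phi\circ x)=\frac i2\sum H_{ab}\,d\zeta_a\wedge d\bar\zeta_b$. Its $k$-th power has density $k!\det_{\mathbb C}Q$, where $Q$ is the Hermitian form
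$$Q(\xi)=\sum H_{ab}\,d\zeta_a(\xi)\overline{d\zeta_b(\xi)}=H(dx(\xi))+H(dy(\xi))\ge H(dx(\xi)).$$
Take determinants of these real quadratic forms on $\mathbb R^{2k}$. This gives $(\det_{\mathbb C}Q)^2\ge\det H\cdot(\det dx)^2$. ∎

For a matrix $g$ with rows $g_1,\dots,g_n$, viewed as linear forms, define on $g^{-1}T$
$$L_g=(\log|g_1|,\dots,\log|g_m|),\qquad\Omega_g=d\log|g_1|\wedge\dots\wedge d\log|g_m|.$$
The next lemma is the only place where general position is used.

**Lemma 3.** *Let $E$ be determining. There are a finite nonempty set $F\subset E$ and constants $C>0$ and $0<\delta\le1$ such that, on $W_{\rm reg}\setminus\{0\}$,*
$$(dd^c\log|z|)^k\le C\sum_{g\in F}\mathbf 1_{\Gamma_g}|\Omega_g|,\qquad\text{where }\ \Gamma_g=\{z:|g_j(z)|\ge\delta|z|\text{ for }1\le j\le n\}.$$

*Proof.* For $p\ne0$, let $N_p$ be the space of real covectors on $\mathbb C^n$ that vanish on the vector $ip$. Each $\Omega_g(p)$ lies in $\bigwedge^mN_p$. So does the value of $(dd^c\log|z|)^k$ at $p$, since this form is pulled back from $\mathbb P^{n-1}$.

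We claim that the forms $\Omega_g(p)$ with $g\in E$ and $gp\in T$ span $\bigwedge^mN_p$. Suppose that a linear functional $\Lambda$ annihilates them. Consider the real polynomial
$$g\longmapsto\Lambda\Bigl(\bigwedge_{j\le m}\operatorname{Re}\bigl(\overline{g_j(p)}\,g_j\bigr)\Bigr)\prod_{j>m}|g_j(p)|^2,$$
of degree at most $2n$. It equals $\Lambda(\Omega_g(p))\prod_{j\le n}|g_j(p)|^2$ if $gp\in T$, and it is zero otherwise. So it vanishes on $E$, and hence on all matrices.

Taking all $g_j(p)=1$, we find that $\Lambda$ annihilates every wedge product of $m$ covectors $\operatorname{Re}\ell$ with $\ell$ complex linear and $\ell(p)=1$. These covectors form the affine hyperplane $\{\xi\in N_p:\xi(p)=1\}$, which spans $N_p$. Thus $\Lambda=0$, proving the claim.

Choose a basis among these $\Omega_g(p)$. The same forms remain a basis of $\bigwedge^mN_z$ for $z$ near $p$. On a small neighbourhood of $p$, therefore, $(dd^c\log|z|)^k$ is a combination of them with bounded coefficients, and the corresponding ratios $|g_j(z)|/|z|$ are bounded away from zero.

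Cover the unit sphere by finitely many such neighbourhoods. All the forms and ratios are invariant under positive dilations, so the lemma follows. ∎

**Lemma 4.** *Let $v$ be smooth and psh on $\mathbb C^n$, and suppose that $h=u-v\to+\infty$ as $|z|\to\infty$. Let $\chi:\mathbb R\to[0,1]$ be smooth, nonincreasing, and zero near $+\infty$. For every closed analytic set $X\subset\mathbb C^n$ of pure dimension $k$,*
$$\int_X\chi(h)\,(dd^cv)^k\le\int_X\chi(h)\,(dd^cu)^k.$$

*Proof.* We have $(dd^cu)^k-(dd^cv)^k=dd^ch\wedge S$, where
$$S=\sum_{j=0}^{k-1}(dd^cu)^j\wedge(dd^cv)^{k-1-j}$$
is closed and positive. Since $\chi(h)$ has compact support, Lelong's theorem gives
$$\int_X\chi(h)\,dd^ch\wedge S=-\int_X\chi'(h)\,dh\wedge d^ch\wedge S\ge0.\qquad∎$$

### 4.2. Proof of Proposition 2

**Step 1: constants.** Take $F$, $C$ and $\delta$ from Lemma 3. Put
$$\kappa=(2C)^{1/k},\qquad\varepsilon=\frac1{2\kappa m\,\#F}.$$
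Choose $c\ge0$ such that $|g_j(z)|\le e^c|z|$ for all $g\in F$ and all $j$.

For $g\in F$, let $A_g\subset\mathbb R^m$ be the projection of $\mathcal A(V_g)$ to the first $m$ coordinates. It is $\sigma$-compact, and $|A_g|\le\operatorname{vol}\mathcal A(V_g)<\infty$. So we can fix $R>e/\delta$ such that
$$\bigl|A_g\cap[\log(\delta R),\infty)^m\bigr|<\varepsilon^m\qquad\text{for all }g\in F.$$

**Step 2: a slowly growing psh function.** Let $t>0$ be arbitrary. Choose $\rho>R$ with $\log\rho\ge c+2(t+1)$, and put $\Sigma=W\cap\{R\le|z|\le\rho\}$.

The compact set $K_g=L_g(\Sigma\cap\Gamma_g)$ lies in $A_g\cap[\log(\delta R),\infty)^m$, so $|K_g|<\varepsilon^m$. Let $\phi_g$ be given by Lemma 1 for $K_g$, and define
$$v_g=\phi_g\bigl(\tau(\log|g_1|),\dots,\tau(\log|g_m|)\bigr),\qquad v=\kappa\sum_{g\in F}v_g.$$
These functions are smooth and psh on $\mathbb C^n$, because each $\phi_g$ is convex and nondecreasing in every variable. Since $0\le\tau(\log|g_j|)\le u+c$, the choice of $\varepsilon$ gives
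$$0\le v\le\tfrac12(u+c).\tag{4}$$

Near each point of $\Sigma\cap\Gamma_g$ we have $v_g=\phi_g\circ L_g$, because $\delta R>e$. Lemma 2 gives $(dd^cv_g)^k\ge|\Omega_g|$ on $W_{\rm reg}$ at such points. Mixed products of the forms $dd^cv_g$ are nonnegative, so Lemma 3 yields
$$(dd^cv)^k\ge2C\sum_{g\in F}\mathbf 1_{\Gamma_g}|\Omega_g|\ge2\mu\qquad\text{on }\Sigma\cap W_{\rm reg}.\tag{5}$$

**Step 3: comparison.** Choose $\chi$ as in Lemma 4, with $\chi=1$ on $(-\infty,t]$ and $\chi=0$ on $[t+1,\infty)$. By (4), the function $h=u-v$ satisfies $\frac12(u-c)\le h\le u$. Hence $\chi(h)=1$ on $\{u\le t\}$, and $\chi(h)=0$ for $|z|\ge\rho$. By (5) and Lemma 4,
$$2\int_\Sigma\chi(h)\,d\mu\le\int_W\chi(h)(dd^cv)^k\le\int_W\chi(h)\,d\mu\le\mu\{|z|<R\}+\int_\Sigma\chi(h)\,d\mu.$$
All terms are finite. It follows that $\int_\Sigma\chi(h)\,d\mu\le\mu\{|z|<R\}$, and therefore
$$\mu\{u\le t\}\le\int_W\chi(h)\,d\mu\le2\mu\{|z|<R\}.$$
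The radius $R$ does not depend on $t$, so $\mu(W)<\infty$.

**Step 4: finite mass implies algebraicity.** This is the classical criterion of Stoll [St] and Bishop [Bi]. For completeness we derive it from Lemma 4, using Siegel's method of counting jets.

Let $X$ be an irreducible component of $W$, and let $p\in X_{\rm reg}$. Let $G:\mathbb C^n\to\mathbb C^k$ be a polynomial map of degree at most $d$ such that $G|_X$ has an isolated zero of multiplicity $\nu$ at $p$. For $a>0$, the function $w=\frac1{4d}\log(a+|G|^2)$ is smooth and psh, and $w\le\frac12u+O(1)$. Lemma 4 with $\chi\uparrow1$ gives $\int_X(dd^cw)^k\le\mu(X)$.

The measure $(dd^c\log(a+|\zeta|^2))^k$ on $\mathbb C^k$ has mass $(4\pi)^k$ and concentrates at $0$ as $a\to0$. Near $p$, the map $G|_X$ is a $\nu$-sheeted branched covering of a neighbourhood of $0$. Letting $a\to0$, we obtain
$$\nu\,\pi^k\le\mu(X)\,d^k.\tag{6}$$
Taking $G$ affine with $\nu=1$ gives $\mu(X)\ge\pi^k$. So $W$ has finitely many components.

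Now let $P$ be a polynomial of degree at most $d$ that is not identically zero on $X$, and suppose that $P|_X$ vanishes to order $s\ge1$ at $p$. Choose affine functions $\lambda_1,\dots,\lambda_k$ that give local coordinates on $X$ centred at $p$, such that $P$ has order $s$ along the $\lambda_1$-axis. The map $G=(P,\lambda_2^d,\dots,\lambda_k^d)$ has $\nu=sd^{k-1}$, so (6) gives $s\le\mu(X)d$.

The restriction to $X$ of a polynomial of degree at most $d$ is therefore determined by its jet of order $\lfloor\mu(X)d\rfloor$ at $p$. So these restrictions form a space of dimension $O(d^k)$. This dimension is the affine Hilbert function of the Zariski closure $Y$ of $X$, and hence $\dim Y=k$.

Thus $X$ is an analytic irreducible component of the algebraic set $Y$, and so it is algebraic. The set $W$ is a finite union of such components. ∎

### 4.3. Proof of Theorem B

If $W$ is algebraic, then every $V_g$ is algebraic, and its amoeba has finite volume by Proposition 1. Take $\Delta=1$.

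Suppose that $W$ is not algebraic. By Proposition 2, the set $\{g:\operatorname{vol}\mathcal A(V_g)<\infty\}$ is not determining. So some nonzero real polynomial $\Delta$ of degree at most $2n$ vanishes on it. If $\Delta(g)\ne0$, then $\operatorname{vol}\mathcal A(V_g)=\infty$, and $V_g$ is not algebraic by Proposition 1. ∎

The polynomials of degree at most $2n$ form a finite-dimensional space, so finite determining sets exist. Propositions 1 and 2 therefore also give a criterion with no genericity hypothesis.

**Corollary.** *There is a finite set $E_n\subset GL_n(\mathbb C)$, depending only on $n$, with the following property. A closed analytic set $W\subset\mathbb C^n$ of pure dimension $k$, with $1\le k\le n/2$, is algebraic if and only if $\operatorname{vol}\mathcal A(gW\cap T)<\infty$ for all $g\in E_n$.*

By Theorem A, no single matrix has this property.

## References

Statement numbers in [MN2] and [MNN] refer to the arXiv versions.

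- **[BCR]** J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.
- **[Bi]** E. Bishop, Conditions for the analyticity of certain sets, *Michigan Math. J.* 11 (1964), 289–304.
- **[Br]** Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, *Comm. Pure Appl. Math.* 44 (1991), 375–417.
- **[BT]** E. Bedford, B. A. Taylor, A new capacity for plurisubharmonic functions, *Acta Math.* 149 (1982), 1–40.
- **[L]** P. Lelong, Intégration sur un ensemble analytique complexe, *Bull. Soc. Math. France* 85 (1957), 239–262.
- **[Mc]** R. J. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997), 153–179.
- **[Mi]** G. Mikhalkin, Amoebas of half-dimensional varieties, arXiv:1412.4658.
- **[MN1]** F. Madani, M. Nisse, On the volume of complex amoebas, arXiv:1101.4693.
- **[MN2]** F. Madani, M. Nisse, Analytic varieties with finite volume amoebas are algebraic, arXiv:1108.1444.
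- **[MNN]** F. Madani, L. Nisse, M. Nisse, A tropical characterization of complex analytic varieties to be algebraic, arXiv:1407.6459.
- **[N]** M. Nisse, On the volume of amoebas of complete intersections, arXiv:2611.20829.
- **[PR]** M. Passare, H. Rullgård, Amoebas, Monge–Ampère measures, and triangulations of the Newton polytope, *Duke Math. J.* 121 (2004), 481–507.
- **[St]** W. Stoll, The growth of the area of a transcendental analytic set, I and II, *Math. Ann.* 156 (1964), 47–78 and 144–170.
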